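\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Failure of the Gross star theorem for exponential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Gross star theorem fails for functions defined implicitly by systems of exponential polynomial equations. Such a function can have a transcendental singularity on the unit circle along every ray outside a set of directions of arbitrarily small measure. We also show that the same happens for solutions of completely integrable rational differential equations.
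\end{abstract}

\maketitle

\section{Introduction}
\label{se:intro}

\footnotetext[1]{2020 AMS Subject Classification: Primary, 30B40; Secondary, 03C65, 34M35}

Gross proved in \cite{Gro} that every branch of the inverse of a function meromorphic in the plane can be continued along almost every ray. Julia studied in \cite{Jul} the implicit functions defined by an entire relation $F(x,y)=0$, and showed that they have a weaker continuation property, usually named after Iversen. Stephenson showed in \cite{Ste} that the theorem of Gross does not extend to arbitrary entire relations. For holonomy maps of algebraic foliations, large sets of singularities were found by Calsamiglia, Deroin, Frankel and Guillot in \cite{CDFG}.

One expects much better behaviour from implicit functions whose equations involve only polynomials and the exponential function. These functions are central to Zilber's conjecture that every subset of $\C$ definable in $(\C,+,\cdot,\exp)$ is countable or cocountable (see \cite{Zil}, and see \cite{BK} for its reduction to a statement about the solvability of such equations). Wilkie proposed in \cite{Wil} to prove this conjecture by showing that these functions can be continued along all line segments consisting of generic points. For a germ at a generic point, this would leave only countably many exceptional rays. The analogue of the theorem of Gross asks much less, namely that the exceptional rays have measure zero. Since the inverse of an entire function can have uncountably many singularities, examples with many singular points do not decide this question.

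In the present paper we answer it in the negative (see Theorem~\ref{T:main} and Corollary~\ref{C:Gross}). We write down three exponential equations in three unknowns and one parameter. They have a solution which is holomorphic outside a family of discs of very small total radius, and which is unbounded along every path that reaches a fixed line while avoiding these discs. In Section~\ref{se:consequences} we deduce that continuation along segments cannot be rescued by discarding any set of points of zero length, and we give an application to differential equations. Our results do not decide Zilber's conjecture.

Our equations make the three unknowns count through the integers, each in its turn, while the other two hold the current value. Two ideas here come from the simulation of discrete machines by real differential equations. Registers which are updated alternately under the control of a clock were used by Branicky \cite{Bra}. Maps of the form $x-c\sin(2\pi x)$ were used by Gra\c{c}a, Campagnolo and Buescu \cite{GCB} to pull a register back towards an integer. In our setting the equations contain no derivatives, infinitely many steps take place in a bounded region, and the construction has to work for almost all complex values of the parameter.

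\section{Statement of our main result}
\label{se:statement}

We begin with the class of functions that we study. An \emph{exponential polynomial} is a finite sum $\sum_j P_je^{Q_j}$, where the $P_j$ and $Q_j$ are polynomials in several variables with coefficients in $\Q$.

\begin{definition}
\label{D:exp-alg}
A holomorphic function $f$ on an open set $U\subset\C$ is exponential-algebraic if there exist holomorphic functions $f_1=f,f_2,\dots,f_m$ on $U$ and exponential polynomials $F_1,\dots,F_m$ in the variables $z,y_1,\dots,y_m$ such that
$$F_1=\dots=F_m=0\quad\text{and}\quad\det\left(\frac{\partial F_k}{\partial y_l}\right)\ne 0$$
at the point $(z,f_1(z),\dots,f_m(z))$, for every $z\in U$.
\end{definition}

\begin{definition}
\label{D:singularity}
Let $f$ be holomorphic along a half-open segment $[z_0,z_1)$. We call $z_1$ a transcendental singularity of $f$ on this segment if, near $z_1$, the restriction of $f$ to the segment is not given by a convergent Puiseux series in $z-z_1$ with finitely many negative exponents.
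\end{definition}

Thus a transcendental singularity is not a regular point, a pole or an algebraic branch point. We denote by $\D$ the open unit disc.

\begin{theorem}
\label{T:main}
Let $\delta>0$. There exist closed discs $D_1,D_2,\dots$, whose radii have sum less than $\delta$ and of which only finitely many meet any compact subset of $\D$, and there exists an exponential-algebraic function $f$ on $\D\setminus\bigcup_jD_j$ with the following property. Let $\alpha:[0,1]\rightarrow\C\setminus\bigcup_jD_j$ be a continuous path with $\alpha([0,1))\subset\D$ and $|\alpha(1)|=1$. Then $f$ is unbounded along $\alpha$. If $\alpha$ is a line segment, then $\alpha(1)$ is a transcendental singularity of $f$ on it.
\end{theorem}

\begin{corollary}
\label{C:Gross}
Let $0<\delta<1$. There exist an exponential-algebraic function $f$ and a subset $E\subset\D$ of its domain, of area greater than $\pi-\delta$, such that the following holds for every $z_0\in E$. For all directions outside a set of angular measure less than $\delta$, the germ of $f$ at $z_0$ continues holomorphically along the ray in that direction as far as the unit circle, where it has a transcendental singularity.
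\end{corollary}

We now describe the equations. We let
$$\sigma(Z):=\frac{1}{1+e^{-Z}},\qquad r(x):=x-\frac{\sin(2\pi x)}{2\pi},\qquad Z_{\gamma}(x,s):=x^4\bigl((x+\gamma)s+1\bigr),$$
where $\gamma$ runs over the set $\Gamma:=\{0,-\frac14,-\frac34\}$. The unknowns $x_k$ are indexed by $k\in\Z/3\Z$, and $s$ is the parameter. We define
\begin{align*}
W_k&:=\sigma\bigl(Z_{-1/4}(x_{k+1},s)\bigr)\cdot\sigma\bigl(-Z_{-3/4}(x_{k+2},s)\bigr),\\
T_k&:=x_{k+1}-1+3\sigma\bigl(Z_0(x_{k+1},s)\bigr),\\
G_k&:=(1-W_k)\,r(x_k)+W_kT_k.
\end{align*}
With $x=(x_0,x_1,x_2)$ and $G=(G_0,G_1,G_2)$, our system is
\begin{equation}
\label{E:system}
x=G(x,s).
\end{equation}
We call a solution \emph{nonsingular} if none of the arguments of $\sigma$ above is a pole of $\sigma$, and the matrix $I-\partial G/\partial x$ is invertible.

For $\re s<0$ we let $t=t(s):=-1/\re s$. For a positive integer $N$ we let
$$H_N:=\{s\in\C\mid \re s<0\text{ and }|s|<1/N\}.$$
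Note that $t>N$ on $H_N$, and that $t\rightarrow\infty$ as $s$ approaches the imaginary axis. We will deduce Theorem~\ref{T:main} from the following more precise statement.

\begin{theorem}
\label{T:counter}
There exists an absolute constant $C$ such that the following holds for every sufficiently large $N$. There exist closed discs, whose radii have sum at most $CN^{-2}$ and of which only finitely many meet any half-plane $\re s\le-\eta$ with $\eta>0$, and there exists a nonsingular holomorphic solution $x(s)$ of \eqref{E:system} on the complement of these discs in $H_N$. If $t(s)=n+\frac12$ for an integer $n$, then each $x_k(s)$ lies within $e^{-n}$ of the element of $\{n,n+1,n+2\}$ which is congruent to $k$ modulo $3$.
\end{theorem}

\begin{remark}
\label{R:idea}
It helps to think of $t$ as time. For a large integer $m$, the number $\sigma(Z_{\gamma}(m,s))$ is very close to $0$ before the time $m+\gamma$ and very close to $1$ after it. While $W_k$ is close to $0$, the $k$-th equation keeps $x_k$ at an integer. While $W_k$ is close to $1$, it forces $x_k$ to follow $T_k$.

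At the time $n-\frac12$ the unknowns are close to $n-1$, $n$ and $n+1$. The smallest of them is released at the time $n-\frac14$, moves to $n+2$ at the time $n$, and is held again from the time $n+\frac14$. During its move, the values of $\sigma$ which depend on it are erratic. In each of the other two equations, however, these values are multiplied by a very small factor which depends only on an unknown at rest. This is the reason for using three unknowns.
\end{remark}

\section{Proof of the main theorem}
\label{se:proof}

In this section $N$ is a sufficiently large integer and $n\ge N$. All constants implied by the $O$-notation are absolute. We let $P:=\pi i+2\pi i\Z$ be the set of poles of $\sigma$, and we let
$$\rho:=e^{-n^2}\quad\text{and}\quad\varepsilon:=e^{-n^3/10}.$$
For large $n$, the number $\varepsilon$ is smaller than any fixed power of $\rho$.

We first record some elementary facts. We have $\sigma(Z)+\sigma(-Z)=1$ and $\sigma'(Z)=\sigma(Z)\sigma(-Z)$. Writing $\sigma(Z)=e^Z/(1+e^Z)$, we see that
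\begin{equation}
\label{E:small}
|\sigma(Z)|=|1-\sigma(-Z)|\le 2e^{\re Z}\quad\text{if }\re Z\le-1.
\end{equation}
Hence $\sigma$ is bounded for $|\re Z|\ge1$. Since it is periodic and its poles are simple, for $0<\eta\le1$ we have
\begin{equation}
\label{E:poles}
\sigma(\pm Z)=O(1/\eta)\quad\text{if }\dist(Z,P)\ge\eta.
\end{equation}
For $m\in\Z$, $|v|\le1$ and $x\in\C$ we have
\begin{equation}
\label{E:rounding}
r(m+v)=m+O(|v|^3)\quad\text{and}\quad|r(x)|\le|x|+e^{2\pi|x|}.
\end{equation}
Finally, for $\gamma\in\Gamma$ and $|s|\le1$,
\begin{equation}
\label{E:derivative}
\frac{\partial Z_{\gamma}}{\partial x}(x,s)=O\bigl((1+|x|)^4\bigr).
\end{equation}

\begin{lemma}
\label{L:signals}
Let $|s|\le1$, $\re s<0$ and $|t-n|<\frac58$. Let $\gamma\in\Gamma$, let $m\in\{n-1,n,n+1,n+2\}$, and let $|x-m|\le6e^{-n}$.
\begin{itemize}
\item[(a)] If $t\le m+\gamma-\frac18$, then $\re Z_{\gamma}(x,s)\le-n^3/10$, and so $|\sigma(Z_{\gamma}(x,s))|\le2\varepsilon$.
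\item[(b)] If $t\ge m+\gamma+\frac18$, then $\re Z_{\gamma}(x,s)\ge n^3/10$, and so $|\sigma(-Z_{\gamma}(x,s))|\le2\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\re Z_{\gamma}(m,s)=m^4(t-m-\gamma)/t$. In both cases this has the required sign, and its absolute value is at least $(n-1)^4/(8(n+1))\ge n^3/9$. By \eqref{E:derivative}, replacing $m$ by $x$ changes it by $O(n^4e^{-n})$. The bounds for $\sigma$ follow from \eqref{E:small}.
\end{proof}

The half-disc $H_N$ is covered by the open sets
$$S_n:=\left\{s\in H_N\mid |t-n|<\tfrac58\right\}\qquad(n\ge N),$$
and two distinct sets $S_n$ can meet only if their indices are consecutive. On $S_n$ the unknown which moves will be very close to
$$\xi_n(s):=n-1+3\sigma\bigl(Z_0(n,s)\bigr).$$

Our next task is to remove from $S_n$ the points at which some argument of $\sigma$ comes too close to a pole. We use Cartan's minimum modulus estimate, in the form given in Chapter I, Theorem $11$ of \cite{Lev}.

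\begin{theorem}
\label{T:Cartan}
Let $g$ be holomorphic on $|u|\le2eR$, with $g(0)=1$ and $|g|\le M$ there. Let $0<\eta\le 3e/2$. Then there exist finitely many discs, whose radii have sum at most $4\eta R$, such that
$$\log|g(u)|\ge-\left(2+\log\frac{3e}{2\eta}\right)\log M$$
for every $u$ outside these discs with $|u|\le R$.
\end{theorem}

\begin{lemma}
\label{L:discs}
There exists a finite family $\mathcal{D}_n$ of closed discs, each meeting $S_n$, whose radii have sum $O(N^{-1}n^{-2})$, such that every $s\in S_n$ outside these discs has the following properties.
\begin{itemize}
\item[(a)] Each of $Z_0(n,s)$, $Z_{-1/4}(n,s)$ and $Z_{-3/4}(n+1,s)$ has distance at least $n^{-2}$ from $P$.
\item[(b)] $\xi_n(s)=O(n^2)$.
\item[(c)] $\dist\bigl(Z_{\gamma}(\xi_n(s),s),P\bigr)\ge2\rho$ for each $\gamma\in\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Each function in (a) is an affine function of $s$ with real coefficients, whose slope lies between $n^5/2$ and $2n^5$. On $S_n$ its imaginary part is at most $2n^5/N$ in absolute value. Hence it comes within $n^{-2}$ of only $O(n^5/N)$ points of $P$, and each of these points accounts for a disc of radius at most $2n^{-7}$ in the $s$-plane. We put these discs in $\mathcal{D}_n$. Their radii have sum $O(N^{-1}n^{-2})$. Outside them (a) holds, and (b) follows from \eqref{E:poles}.

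For (c) we use the coordinate $u:=Z_0(n,s)=n^5s+n^4$. Assume first that $|\re u|\ge n$. By \eqref{E:small}, $\xi_n(s)$ lies within $6e^{-n}$ of an integer $m\in\{n-1,n+2\}$. For these two integers, $m+\gamma\le n-1$ or $m+\gamma\ge n+\frac54$. Thus Lemma~\ref{L:signals} gives
\begin{equation}
\label{E:far}
\bigl|\re Z_{\gamma}(\xi_n(s),s)\bigr|\ge1,
\end{equation}
which implies (c). We note that this proof of \eqref{E:far} uses only $|\re u|\ge n$ and the conditions on $s$ in Lemma~\ref{L:signals}.

Assume now that $s\in S_n$ and $|\re u|<n$. Since $|\im u|\le n^5/N$, there exists an integer $j$ with $|j|\le n^4/2$ such that
$$|u-u_j|\le3n,\quad\text{where }u_j:=-n+ijn.$$
By (b), $Z_{\gamma}(\xi_n(s),s)=O(n^{10})$. So we only need to consider the points $\omega\in P$ with $|\omega|\le n^{11}$. We fix $j$, $\gamma$ and $\omega$. Let $X:=n-1+(n+2)e^u$ and $Y:=1+e^u$, so that $\xi_n=X/Y$. Then
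$$g(u):=Y^5\bigl(Z_{\gamma}(\xi_n(s),s)-\omega\bigr)=X^4\bigl((X+\gamma Y)s+Y\bigr)-\omega Y^5$$
is an entire function of $u$. On the disc $|u-u_j|\le6en$ we have $|s|\le1$ and $|e^u|\le e^{17n}$, and so $|g|\le e^{O(n)}$. At $u=u_j$ we have $|t-n|\le n^{-2}$ and $|Y|\ge\frac12$. Because $\omega$ is purely imaginary, \eqref{E:far} shows that $|g(u_j)|\ge2^{-5}$.

We apply Theorem~\ref{T:Cartan} to the function $v\mapsto g(u_j+v)/g(u_j)$, with $R=3n$ and $\eta=n^{-14}$. We obtain $|g(u)|\ge e^{-O(n\log n)}$ for $|u-u_j|\le3n$, outside finitely many discs whose radii have sum at most $12n^{-13}$ in the $u$-plane, and hence at most $12n^{-18}$ in the $s$-plane. Since $|Y|\le2e^n$ when $|\re u|<n$, outside these discs we have
$$\bigl|Z_{\gamma}(\xi_n(s),s)-\omega\bigr|\ge e^{-O(n\log n)}\ge2\rho.$$
There are $O(n^{15})$ triples $(j,\gamma,\omega)$. We add to $\mathcal{D}_n$ the closures of all the corresponding discs. Their radii have sum $O(n^{-3})$, which is $O(N^{-1}n^{-2})$. Finally, we discard the discs which do not meet $S_n$.
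\end{proof}

Let $S_n'$ be the open set obtained by removing from $S_n$ the discs of $\mathcal{D}_n$. We denote by $a$, $b$, $c$ the classes of $n-1$, $n$, $n+1$ in $\Z/3\Z$. For $s\in S_n'$ we consider the closed polydisc
$$\Pi_n(s):=\left\{x\in\C^3\mid |x_a-\xi_n(s)|\le\rho^2,\ |x_b-n|\le\rho^3,\ |x_c-(n+1)|\le\rho^3\right\}.$$

\begin{lemma}
\label{L:estimates}
Let $s\in S_n'$ and $x\in\Pi_n(s)$. Then none of the arguments of $\sigma$ in $G(x,s)$ lies in $P$, and
\begin{gather}
\label{E:rest}
G_b=n+O(\rho^9),\qquad G_c=n+1+O(\rho^9),\\
\label{E:move}
G_a=\xi_n(s)+O(n^{12}\rho^3).
\end{gather}
If in addition $t\ge n+\frac38$, then
\begin{equation}
\label{E:end}
G_a=n+2+O(\rho^6).
\end{equation}
\end{lemma}

\begin{proof}
We write $\xi$ for $\xi_n(s)$, and we omit $s$ from the notation $Z_{\gamma}$. We will bound all nine values of $\sigma$ which occur in $G$, and this proves the first assertion.

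By \eqref{E:derivative} and Lemma~\ref{L:discs}(b), $Z_{\gamma}(x_a)-Z_{\gamma}(\xi)=O(n^8\rho^2)$. So Lemma~\ref{L:discs}(c) gives $\dist(Z_{\gamma}(x_a),P)\ge\rho$, and therefore
\begin{equation}
\label{E:erratic}
\sigma\bigl(\pm Z_{\gamma}(x_a)\bigr)=O(\rho^{-1})\quad\text{for each }\gamma\in\Gamma.
\end{equation}

We treat first the two unknowns at rest. We have
$$W_b=\sigma\bigl(Z_{-1/4}(x_c)\bigr)\,\sigma\bigl(-Z_{-3/4}(x_a)\bigr)\quad\text{and}\quad W_c=\sigma\bigl(Z_{-1/4}(x_a)\bigr)\,\sigma\bigl(-Z_{-3/4}(x_b)\bigr).$$
Because $t<n+\frac58$, Lemma~\ref{L:signals}(a) with $m=n+1$ bounds the first factor of $W_b$ by $2\varepsilon$. It also bounds $\sigma(Z_0(x_c))$ by $2\varepsilon$, and so $T_b=O(n)$. Because $t>n-\frac58$, Lemma~\ref{L:signals}(b) with $m=n$ bounds the second factor of $W_c$ by $2\varepsilon$. Using \eqref{E:erratic}, we conclude that $W_b$ and $W_c$ are $O(\varepsilon\rho^{-1})$, and that $T_c=x_a-1+3\sigma(Z_0(x_a))=O(\rho^{-1})$. Hence, for $k\in\{b,c\}$,
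$$G_k=r(x_k)+W_k\bigl(T_k-r(x_k)\bigr)=r(x_k)+O(\varepsilon\rho^{-2}),$$
and \eqref{E:rest} follows from \eqref{E:rounding}.

We treat next the unknown which moves. We have
$$W_a=\sigma\bigl(Z_{-1/4}(x_b)\bigr)\,\sigma\bigl(-Z_{-3/4}(x_c)\bigr)\quad\text{and}\quad T_a=x_b-1+3\sigma\bigl(Z_0(x_b)\bigr).$$
The numbers $Z_0(x_b)$, $Z_{-1/4}(x_b)$ and $Z_{-3/4}(x_c)$ differ by $O(n^4\rho^3)$ from the three numbers in Lemma~\ref{L:discs}(a). Within distance $n^{-2}/2$ of the latter, \eqref{E:poles} gives $\sigma(\pm Z)=O(n^2)$ and $\sigma'(Z)=O(n^4)$. Thus $W_a=O(n^4)$ and $T_a=\xi+O(n^8\rho^3)$. It follows that
\begin{equation}
\label{E:split}
G_a-\xi=(1-W_a)\bigl(r(x_a)-\xi\bigr)+W_a(T_a-\xi)=(1-W_a)\bigl(r(x_a)-\xi\bigr)+O(n^{12}\rho^3).
\end{equation}
We show that one of the two factors in the remaining product is always very small.

If $|t-n|\ge\frac18$, then by Lemma~\ref{L:signals} the number $\xi$ lies within $6\varepsilon$ of an integer $m$, which is $n-1$ for $t<n$ and $n+2$ for $t>n$. So $|x_a-m|\le2\rho^2$, and \eqref{E:rounding} gives
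\begin{equation}
\label{E:plateau}
r(x_a)=m+O(\rho^6).
\end{equation}
Hence the product in \eqref{E:split} is $O(n^4\rho^6)$.

If $|t-n|\le\frac18$, then we apply Lemma~\ref{L:signals}(b) with $m+\gamma=n-\frac14$, and Lemma~\ref{L:signals}(a) with $m+\gamma=n+\frac14$. They show that both factors of $W_a$ lie within $2\varepsilon$ of $1$. So $1-W_a=O(\varepsilon)$. On the other hand, $|r(x_a)-\xi|\le e^{O(n^2)}$ by \eqref{E:rounding} and Lemma~\ref{L:discs}(b). Hence the product in \eqref{E:split} is $O(\rho^6)$. This proves \eqref{E:move} in both cases.

Finally, let $t\ge n+\frac38$. By Lemma~\ref{L:signals}(b) with $m+\gamma=n+\frac14$, the second factor of $W_a$ is at most $2\varepsilon$ in absolute value. So $W_a=O(n^2\varepsilon)$ and
$$G_a=r(x_a)+W_a\bigl(T_a-r(x_a)\bigr)=r(x_a)+O(n^4\varepsilon).$$
Now \eqref{E:end} follows from \eqref{E:plateau}.
\end{proof}

\begin{lemma}
\label{L:fixed point}
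For each $s\in S_n'$, the system \eqref{E:system} has exactly one solution $x^{(n)}(s)$ in $\Pi_n(s)$. This solution is nonsingular and depends holomorphically on $s$. Moreover, $x^{(n)}=x^{(n+1)}$ on $S_n'\cap S_{n+1}'$.
\end{lemma}

\begin{proof}
We fix $s$, and we use on $\C^3$ the weighted maximum norm for which $\Pi_n(s)$ is a ball of radius $1$. Let $B_{\theta}$ be the concentric closed ball of radius $\theta$. By Lemma~\ref{L:estimates}, the map $G(\cdot,s)$ is holomorphic near $B_1$ and sends $B_1$ into $B_{1/4}$. By Cauchy's inequality, its derivative has operator norm at most $\frac12$ on $B_{1/2}$. So it is a contraction of $B_{1/2}$, and it has a unique fixed point there. Every fixed point in $B_1$ lies in $B_{1/4}$, which proves uniqueness in $B_1$. The bound on the derivative shows that the solution is nonsingular.

By the implicit function theorem, this solution extends holomorphically to the parameters $s'$ near $s$. Because $\xi_n$ is continuous, the extension lies in $\Pi_n(s')$, and so it equals $x^{(n)}(s')$. Therefore $x^{(n)}$ is holomorphic.

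Now let $s\in S_n'\cap S_{n+1}'$, so that $n+\frac38<t<n+\frac58$. By \eqref{E:rest} and \eqref{E:end},
\begin{equation}
\label{E:handover}
x^{(n)}_b(s)=n+O(\rho^6),\qquad x^{(n)}_c(s)=n+1+O(\rho^6),\qquad x^{(n)}_a(s)=n+2+O(\rho^6).
\end{equation}
The centre of $\Pi_{n+1}(s)$ is given by $x_b=\xi_{n+1}(s)$, $x_c=n+1$ and $x_a=n+2$. By Lemma~\ref{L:signals}(a) with $m=n+1$ and $\gamma=0$, we have $|\xi_{n+1}(s)-n|\le6\varepsilon$. So $x^{(n)}(s)$ lies within $O(e^{-6n^2})$ of this centre, while all the radii of $\Pi_{n+1}(s)$ are at least $e^{-3(n+1)^2}$. Hence $x^{(n)}(s)\in\Pi_{n+1}(s)$, and uniqueness gives $x^{(n)}(s)=x^{(n+1)}(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:counter}.]
We take the discs of all the families $\mathcal{D}_n$ with $n\ge N$. Their radii have sum $O\left(N^{-1}\sum_{n\ge N}n^{-2}\right)=O(N^{-2})$. Each $\mathcal{D}_n$ is finite, and its discs lie within $O(1/n)$ of the imaginary axis. So only finitely many discs meet a given half-plane $\re s\le-\eta$. By Lemma~\ref{L:fixed point}, the functions $x^{(n)}$ glue to a nonsingular holomorphic solution on the complement of the discs in $H_N$. Its values at $t=n+\frac12$ are given by \eqref{E:handover}.
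\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}.]
We may assume that $\delta$ is rational and $\delta<1$. Let $N$ be large, let $\lambda:=\delta/(4N)$, and let
$$s(z):=\lambda\,\frac{z-1}{z+1},\quad\text{so that}\quad\re s(z)=\lambda\,\frac{|z|^2-1}{|z+1|^2}.$$
Let $D_1$ be the closed disc of radius $\delta/2$ centred at $-1$. Then $s$ maps $\D\setminus D_1$ into $H_N$.

The inverse map $z=(\lambda+s)/(\lambda-s)$ has derivative at most $2/\lambda$ in absolute value on the left half-plane. Consider a disc of radius $R$ from Theorem~\ref{T:counter}. Its part in the left half-plane is convex, so the image of this part has diameter at most $4R/\lambda$. We enclose the image in a closed disc of radius $4R/\lambda$ centred at one of its points. Let $D_2,D_3,\dots$ be the discs so obtained. Their radii have sum at most $16C/(N\delta)$, which is less than $\delta/2$ for large $N$. They can accumulate only on the unit circle.

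We define $f(z):=x_0(s(z))$ on $\D\setminus\bigcup_jD_j$, and we check that $f$ is exponential-algebraic. We regard $s$ and $p:=2\pi i$ as two further unknowns, subject to
$$e^p-1=0\quad\text{and}\quad(z+1)s-\lambda(z-1)=0.$$
We write $r(x)=x-(e^{px}-e^{-px})/(2p)$. We multiply $x_k-G_k$ by $2p$ and by the denominators of the three values of $\sigma$ which occur in $G_k$. The result is an exponential polynomial in $p,s,x_0,x_1,x_2$. The multipliers do not vanish along our solution. So the Jacobian matrix of the five equations is block triangular with invertible diagonal blocks, as required in Definition~\ref{D:exp-alg}.

Let $\alpha$ be a path as in the theorem. Since $\alpha(1)\ne-1$, the function $t$ tends to infinity along $\alpha$. Therefore it takes the value $n+\frac12$ for every large integer $n$. At such a point, $f$ lies within $e^{-n}$ of the multiple of $3$ in $\{n,n+1,n+2\}$. Hence $f$ is unbounded along $\alpha$.

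Assume now that $\alpha$ is a line segment. It meets the unit circle transversally, so $1/t$ is a real analytic local coordinate on its line at $\alpha(1)$. If $\alpha(1)$ were not a transcendental singularity, then along the segment $f-t$ would be a convergent Puiseux series in $1/t$. It is bounded at the points $t=n+\frac12$, so it would have a finite limit as $t\rightarrow\infty$. Then the increment of $f$ between $t=n-\frac12$ and $t=n+\frac12$ would tend to $1$. But this increment lies within $o(1)$ of $0$ or of $3$. This contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Gross}.]
We apply Theorem~\ref{T:main} with $\delta^2/40$ in place of $\delta$. Let $c_j$ and $R_j$ be the centre and the radius of $D_j$. The directions of the rays from $z_0$ which meet $D_j$ have measure at most $2\pi R_j/|z_0-c_j|$, whether or not $z_0$ lies in $D_j$. We let
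$$\Theta(z_0):=\sum_j\frac{2\pi R_j}{|z_0-c_j|}\quad\text{and}\quad E:=\{z_0\in\D\mid\Theta(z_0)<\delta\}.$$
For every $c\in\C$, the area integral of $1/|z-c|$ over $\D$ is at most $2\pi$. Hence the integral of $\Theta$ over $\D$ is at most $4\pi^2\delta^2/40<\delta^2$, and $\D\setminus E$ has area less than $\delta$. A point $z_0\in E$ lies in none of the discs, and the rays from $z_0$ which meet some disc have directions of measure less than $\delta$. Theorem~\ref{T:main} applies to all the other rays.
\end{proof}

\section{Continuation along generic segments and integrable differential equations}
\label{se:consequences}

The approach of \cite{Wil} asks for continuation along segments which avoid a countable set, namely the set of non-generic points. One could hope to weaken this requirement by allowing a larger exceptional set, for example a set of logarithmic capacity zero. The following result rules this out.

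\begin{corollary}
\label{C:generic}
There exists an exponential-algebraic function $f$ with the following property. For every set $\Sigma\subset\C$ of one-dimensional Hausdorff measure zero, there exists a closed segment $[z_0,z_1]$ disjoint from $\Sigma$ such that $f$ is holomorphic along $[z_0,z_1)$ and has a transcendental singularity at $z_1$.
\end{corollary}

\begin{proof}
Let $f$ and $E$ be given by Corollary~\ref{C:Gross} with $\delta=\frac12$. Since $\Sigma$ has area zero, we may choose $z_0\in E\setminus\Sigma$. The radial projection from $z_0$ is locally Lipschitz on $\C\setminus\{z_0\}$. So the directions of the rays from $z_0$ which meet $\Sigma$ have measure zero. We choose a direction which is not one of these and is not exceptional in Corollary~\ref{C:Gross}.
\end{proof}

Solutions of rational differential equations can be very singular, as the examples of \cite{CDFG} show. Our next result says that the theorem of Gross fails even for equations which have a complete set of elementary first integrals.

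\begin{corollary}
\label{C:ODE}
Let $0<\delta<1$. For some $d$ there exists a rational vector field $V$ on $\C^d$, defined over $\Q$, with $d-1$ generically independent first integrals of the form $Pe^Q$ (where $P$ and $Q$ are polynomials), and with the following property. Some local solution of $V$, continued along rays in the complex time plane, has a transcendental singularity at distance at most $2$ in all directions outside a set of measure less than $\delta$.
\end{corollary}

\begin{proof}
Let $f$ and $z_0\in E$ be as in Corollary~\ref{C:Gross}, and let $f_1,\dots,f_m$ and $F_1,\dots,F_m$ be as in Definition~\ref{D:exp-alg}. Let $Q_1,\dots,Q_h$ be the exponents which occur in the $F_k$. Then $F_k=\Phi_k(z,y,e^{Q_1},\dots,e^{Q_h})$ for some polynomials $\Phi_k(z,y,w)$ over $\Q$. We let $d:=1+m+h$. Writing $y_0:=z$, we consider on $\C^d$ the vector fields
$$V_l:=\frac{\partial}{\partial y_l}+\sum_{j=1}^hw_j\frac{\partial Q_j}{\partial y_l}\frac{\partial}{\partial w_j}\qquad(0\le l\le m).$$
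They span the common kernel of the differentials of the functions $w_je^{-Q_j}$. Along the curve given by $y_l=f_l(z)$ and $w_j=e^{Q_j}$, the matrix $(V_l\Phi_k)_{1\le k,l\le m}$ is the Jacobian matrix from Definition~\ref{D:exp-alg}, and so it is invertible. Hence there exist unique rational functions $c_1,\dots,c_m$, regular along this curve, such that $V:=V_0+\sum_{l=1}^mc_lV_l$ annihilates each $\Phi_k$.

The $d-1$ functions $\Phi_k$ and $w_je^{-Q_j}$ are first integrals of $V$. Where the above matrix is invertible, the common kernel of their differentials is spanned by $V$, so they are independent. They are constant on our curve, and $Vz=1$. Therefore the curve is a solution of $V$ with time $z-z_0$. One of its coordinates is $f$, and the conclusion follows from Corollary~\ref{C:Gross}.
\end{proof}

\begin{remark}
\label{R:limits}
We make no claim about paths which enter the discs $D_j$. Such paths may lead to other branches which continue across the unit circle. In particular, we have not shown that the circle is a natural boundary of the complete analytic function determined by $f$. For the same reason, Theorem~\ref{T:main} produces no new definable subset of $\C$.
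\end{remark}

Julia's theorem suggests that the right statement for systems of equations should allow the path to be perturbed. We do not know the answer to the following question.

\begin{question}
\label{Q:Iversen}
Let $f$ be an exponential-algebraic germ at $z_0$, let $\alpha:[0,1]\rightarrow\C$ be a continuous path starting at $z_0$, and let $\eta>0$. Can $f$ always be continued along some path $\beta$ starting at $z_0$ such that $|\alpha-\beta|<\eta$ on $[0,1]$?
\end{question}

\end{document}
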